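\documentclass[11pt]{article}

\title{Singular reduction of multisymplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introreduction}{Theorem \ref{thm:reduction}}
\newtheorem*{introrealization}{Theorem \ref{thm:realization}}
\newtheorem*{introvariation}{Theorem \ref{thm:variation}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
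\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hor}{\mathrm{hor}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\d}{\mathrm{d}}

\begin{document}\maketitle

\begin{abstract}
We remove all regularity hypotheses from the multisymplectic reduction theorem. For every Hamiltonian action of a Lie group and every closed level, the reduced space carries a unique closed reduced form in the sense of diffeology. The action need not be proper or locally free, and the level set need not be a manifold. In the symplectic case this solves a problem of Barbieri, Watts, and Ziegler. We also show that every closed form of degree at least three, restricted to any closed set, occurs as a reduced form, and we prove a Duistermaat--Heckman formula for arbitrary variations of the level.
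\end{abstract}

{\let\thefootnote\relax
\footnotetext{\textit{} }
\footnotetext{\textit{2020 Mathematics Subject Classification.} 53D20, 53D05, 58A40, 57R30}
\footnotetext{\textit{Key words and phrases.} multisymplectic geometry, singular reduction, diffeology, basic forms.}}

\tableofcontents


\section{Introduction}

A $k$-plectic manifold is a smooth manifold $M$ with a closed $(k+1)$-form $\omega$ that is annihilated by no nonzero tangent vector. Symplectic manifolds are the case $k=1$, and the phase spaces of classical field theories supply examples with $k\geq2$ \cite{RW}. A moment map for the action of a Lie group $G$ is an equivariant form $\mu\in\Omega^{k-1}(M,\g^*)$ with $\d\mu_\xi=\iota_\xi\omega$ for all $\xi\in\g$. The role of a value of $\mu$ is played by a closed form $\phi\in\Omega^{k-1}(M,\g^*)$, and the level set $\mu^{-1}(\phi)$ consists of the points at which $\mu$ and $\phi$ coincide. In these terms, Blacker \cite[Theorem 4.1]{Blacker} extended the reduction theorem of Marsden--Weinstein \cite{MW} and Meyer \cite{Meyer} as follows.

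\begin{theorem*}[Blacker]
Assume that $G$ is compact, that $\mu^{-1}(\phi)$ is an embedded submanifold of $M$, and that the action is free along it. Then the restriction of $\omega$ to $\mu^{-1}(\phi)$ is the pullback of a unique closed form on $M_\phi=\mu^{-1}(\phi)/G_\phi$.
\end{theorem*}

These hypotheses are restrictive. The condition $\mu=\phi$ amounts to $\binom{\dim M}{k-1}\dim G$ scalar equations, and for $k\geq2$ freeness no longer forces their solution set to be smooth. How far the hypotheses can be relaxed is asked in \cite[Section 7]{Blacker}.

Let us recall what is known. Blacker, Miti, and Ryvkin \cite{BMR} reduce the $L_\infty$-algebra of observables along singular subsets. Their construction is algebraic, and they compare it with a reduced space when the latter is a manifold. Djounvouna \cite{Djounvouna} extends the theorem above to relative forms, retaining all three hypotheses. For $k=1$ and proper actions, the reduced space is stratified by symplectic manifolds \cite{SL,BL}. Alternatively, one may replace it with a derived object \cite{Sheshko}.

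There is also a way to keep the reduced space as it is. Subsets and quotients of manifolds are diffeological spaces, and as such have differential forms \cite{IZ}. It therefore always makes sense to ask whether $\omega$ descends to $M_\phi$. For $k=1$, Barbieri, Watts, and Ziegler \cite{BWZ} show that it does when the action is proper, or strict, or locally free with $G$ connected, and they pose the general case as an open problem. The related question of whether basic forms on a $G$-manifold descend to the orbit space was answered by Karshon and Watts \cite{KW} when the identity component acts properly, and by Lin \cite{Lin} when the action is locally free. For foliations, descent is due to Hector, Mac\'ias-Virg\'os, and Sanmart\'in-Carb\'on \cite{HMS} in the regular case. Miyamoto \cite{Miyamoto} treats several singular cases, chiefly that in which the leaves of each dimension form a submanifold.

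Our purpose is to show that the reduced form exists in every case, and then to describe which reduced spaces occur and how they depend on the level.

Section \ref{sec:spaces} fixes the definitions. In Section \ref{sec:descent} we prove that basic forms descend for every smooth action of a Lie group on a diffeological space whose smooth functions separate points, and for every singular foliation. The difficulty is that two smooth maps $P$ and $Q$ which take values in the same orbits need not be related by a smooth map $g$ into the group, $Q=g\cdot P$, even locally. We show that they are so related near each point of a dense open set. The use of the Baire category theorem for this purpose goes back to \cite[Lemma 3.3]{HMS}, where the transformations form a countable family; see also \cite{KW,Miyamoto,Lin}. The new step is Lemma \ref{lem:section}, which handles continuous families of transformations. It is applied on the domain of $P$ and $Q$, so that no slices or strata are needed in the target.

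Section \ref{sec:reduction} contains the main result.

\begin{introreduction}[Singular multisymplectic reduction]
Let $G$ be any Lie group, let $(M,\omega,G,\mu)$ be a $k$-plectic Hamiltonian $G$-space, and let $\phi\in\Omega^{k-1}(M,\g^*)$ be any closed form. Then the diffeological space $M_\phi=\mu^{-1}(\phi)/G_\phi$ carries a unique $(k+1)$-form $\omega_\phi$ with $\pi^*\omega_\phi=i^*\omega$, and this form is closed.
\begin{center}
\begin{tikzpicture}
\node (A) at (0,0) {$\mu^{-1}(\phi)$};
\node (B) at (2.2,0) {$M$};
\node (C) at (0,-1.5) {$M_\phi$};
\draw[->] (A) to node[above] {$i$} (B);
\draw[->] (A) to node[left] {$\pi$} (C);
\end{tikzpicture}
\end{center}
\end{introreduction}

Under Blacker's hypotheses $\omega_\phi$ is the ordinary reduced form. The case $k=1$ solves the problem of \cite{BWZ}, and its prequantum counterpart is solved in Corollary \ref{cor:BWZ}. We also determine exactly which invariant subsets of $M$ admit a reduced form, and we reduce Hamiltonian flows.

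In Section \ref{sec:structure} we show that for $k\geq2$ the conclusion cannot be strengthened to include a stratification or nondegeneracy, even for free circle actions.

\begin{introrealization}[Realization]
Let $k\geq2$, let $\beta$ be a closed $(k+1)$-form on a manifold $B$, and let $C\subset B$ be a closed set. There is a $k$-plectic Hamiltonian $S^1$-space with free action, and an invariant closed level $\phi$, such that $(M_\phi,\omega_\phi)$ is isomorphic to $(C,\beta|_C)$.
\end{introrealization}

Section \ref{sec:variation} concerns the dependence on $\phi$. The Duistermaat--Heckman theorem \cite{DH} was extended in \cite[Theorem 5.6]{Blacker}, and to relative forms in \cite{Djounvouna}. Both extensions treat tori, variations of the form $\phi+t\lambda\eta$ with $\lambda\in\tor^*$, and actions admitting a strongly conjugate distribution. We drop all three restrictions. Since the levels may be singular, we compare them by mapping a fixed principal bundle into each.

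\begin{introvariation}[Variation of the reduced form]
Let $(\phi_t)$ be a smooth family of closed levels fixed by a closed subgroup $H\subset G$, let $N\to B$ be a principal $H$-bundle, and let $j_t:N\to\mu^{-1}(\phi_t)$ be a smooth family of equivariant maps. Then the forms $\omega_t\in\Omega^{k+1}(B)$ induced by the reduced forms $\omega_{\phi_t}$ satisfy
\[
\partial_t[\omega_t]=\big[\kappa(j_t^*\dot\phi_t)\big],
\]
where $\kappa$ is the Cartan map of $N\to B$.
\end{introvariation}

It follows that $[\omega_t]$ is affine along affine families of levels when $k\leq2$. For every $k\geq3$ we give an example in which it is not even polynomial. Section \ref{sec:outlook} lists some remaining questions.

\vspace{.5cm}\noindent
\textbf{Notation and Conventions.} Manifolds and Lie groups are smooth, finite-dimensional, Hausdorff, and second countable. Lie groups need not be compact or connected. Signs follow \cite{Blacker}: groups act on the left, and $\underline\xi_x=\frac{\d}{\d t}e^{-t\xi}x\big|_{t=0}$. We abbreviate $\iota_{\underline\xi}$ to $\iota_\xi$, and write $\phi_\xi=\langle\phi,\xi\rangle$ for a $\g^*$-valued form $\phi$.


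\section{Hamiltonian $G$-spaces and their level sets}\label{sec:spaces}

The following two definitions are those of \cite{Blacker}, without compactness.

\begin{definition}
A \emph{$k$-plectic Hamiltonian $G$-space} $(M,\omega,G,\mu)$ consists of a $k$-plectic manifold $(M,\omega)$, a smooth action of a Lie group $G$ preserving $\omega$, and a form $\mu\in\Omega^{k-1}(M,\g^*)$ such that
\[
\d\mu_\xi=\iota_\xi\omega,\qquad g^*\mu=\Ad_g^*\circ\mu,\hspace{1cm}\xi\in\g,\ g\in G.
\]
\end{definition}

\begin{definition}
A \emph{level} is a closed form $\phi\in\Omega^{k-1}(M,\g^*)$. Its \emph{level set} and \emph{isotropy group} are
\[
\mu^{-1}(\phi)=\{x\in M\mid\mu_x=\phi_x\},\qquad G_\phi=\{g\in G\mid g^*\phi=\Ad_g^*\circ\phi\}.
\]
The \emph{reduced space} is $M_\phi=\mu^{-1}(\phi)/G_\phi$.
\end{definition}

The subgroup $G_\phi$ is closed, and is therefore a Lie group. It preserves the level set because $\mu-\phi$ is $G_\phi$-equivariant.

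We recall the little diffeology that we need from \cite{IZ}. A \emph{diffeological space} is a set $X$ with a class of maps $P:U\to X$, called \emph{plots}, defined on open subsets of Euclidean spaces. The class contains the constant maps, is stable under precomposition with smooth maps, and contains every map that is locally a plot. A map is \emph{smooth} if it sends plots to plots. The plots of a manifold are the usual smooth maps. The plots of a subset of $X$ are the plots of $X$ with values in it, those of a product are pairs of plots, and those of a quotient of $X$ are the maps that lift locally to plots of $X$. In this way $\mu^{-1}(\phi)$ and $M_\phi$ are diffeological spaces.

A \emph{form} $\alpha\in\Omega^*(X)$ assigns to each plot $P:U\to X$ an ordinary form $P^*\alpha\in\Omega^*(U)$, in such a way that $(P\circ f)^*\alpha=f^*P^*\alpha$ for all smooth $f$. Exterior derivatives, products, and pullbacks are defined plot by plot. On a manifold these are the usual notions. We will use the following criterion, due to Souriau.

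\begin{proposition}[{\cite[6.38, 6.39]{IZ}}]\label{prop:Souriau}
Let $\pi:X\to X/{\sim}$ be a quotient of diffeological spaces. The map $\pi^*$ is injective on forms. A form $\alpha\in\Omega^*(X)$ lies in its image if and only if $P^*\alpha=Q^*\alpha$ for all plots $P,Q:U\to X$ with $\pi\circ P=\pi\circ Q$.
\end{proposition}

In this case we say that $\alpha$ \emph{descends}.

\begin{definition}
A diffeological space $X$ is \emph{separated} if the smooth functions $X\to\R$ separate its points. Given a smooth action $G\times X\to X$, a form $\alpha\in\Omega^*(X)$ is \emph{basic} if $(g\cdot P)^*\alpha=P^*\alpha$ for every plot $P:U\to X$ and every smooth map $g:U\to G$.
\end{definition}

Every subset of a manifold is separated. For such subsets, the basic condition takes a familiar form.

\begin{lemma}\label{lem:basic}
Let $G$ act smoothly on a manifold $M$, let $i:N\to M$ be the inclusion of an invariant subset, and let $\alpha\in\Omega^*(M)$ be invariant. Then $i^*\alpha$ is basic if and only if $i^*\iota_\xi\alpha=0$ for all $\xi\in\g$.
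\end{lemma}

\begin{proof}
For a plot $P:U\to N$, define $\hat P:G\times U\to M$ by $\hat P(g,u)=gP(u)$. This map is smooth, is equivariant for left translation, and takes values in $N$. The ordinary form $\hat P^*\alpha$ is thus invariant, and $\iota_\xi\hat P^*\alpha=\hat P^*\iota_\xi\alpha$.

If $i^*\iota_\xi\alpha=0$ for all $\xi$, then $\hat P^*\alpha$ is invariant and horizontal on the trivial bundle $G\times U\to U$. Hence
\begin{equation}\label{eq:hat}
\hat P^*\alpha=\pr_U^*P^*\alpha.
\end{equation}
Pulling back by $u\mapsto(g(u),u)$ gives $(g\cdot P)^*\alpha=P^*\alpha$.

Conversely, if $i^*\alpha$ is basic, then \eqref{eq:hat} holds in every chart of $G\times U$. Therefore $\hat P^*\iota_\xi\alpha=0$, and restriction to $\{1\}\times U$ gives $P^*\iota_\xi\alpha=0$.
\end{proof}

Taking $N=M$, we see that the basic forms on a $G$-manifold are the invariant horizontal forms.


\section{Descent}\label{sec:descent}

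Both theorems of this section rest on one lemma. In it, the components of $Y$ may have different dimensions.

\begin{lemma}\label{lem:section}
Let $U$ be a nonempty open subset of a Euclidean space, let $Y$ be a manifold, let $S\subset U\times Y$ be locally closed, and let $r\geq0$. Suppose that
\begin{enumerate}[i.]
\item for each $u\in U$, the slice $S_u=\{y\mid(u,y)\in S\}$ is a nonempty embedded submanifold of $Y$ of codimension $r$, and
\item for each $(u_0,y_0)\in S$, there is a smooth map $\Gamma:U\times Y\to\R^r$ vanishing on $S$ such that $\Gamma(u_0,\cdot\,)$ is a submersion at $y_0$.
\end{enumerate}
Then $S$ contains the graph of a smooth map $V\to Y$, for some nonempty open set $V\subset U$.
\end{lemma}

\begin{proof}
Fix $(u_0,y_0)\in S$ and $\Gamma$ as in ii. Complete $\Gamma(u_0,\cdot\,)$ to a chart $(z,\Gamma(u_0,\cdot\,))$ of $Y$ centered at $y_0$. Then $(u,z,\Gamma)$ is a chart of $U\times Y$ at $(u_0,y_0)$. Choose a neighborhood $W$ of this point such that $S\cap W$ is closed in $W$, and such that the chart identifies $W$ with a product $U'\times D\times D'$ of open balls centered at $(u_0,0,0)$. Write $(u,\gamma(u,z))$ for the point with coordinates $(u,z,0)$. Every point of $S\cap W$ is of this form.

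For $u\in U'$, the set
\[
D_u=\{z\in D\mid(u,\gamma(u,z))\in S\}
\]
is closed in $D$. We claim that it is also open. The map $\gamma(u,\cdot\,)$ embeds $D$ in $Y$ with codimension $r$. The subset $\gamma(u,D_u)=\{y\in S_u\mid(u,y)\in W\}$ of its image is open in $S_u$, and so by i.\ is a submanifold of $Y$ of the same codimension. It is therefore open in $\gamma(u,D)$, as claimed. Since $D$ is connected, $D_u$ is either empty or all of $D$. Consequently, the projection of $S\cap W$ to $U$ is
\[
A=\{u\in U'\mid(u,\gamma(u,0))\in S\}.
\]
This set is closed in $U'$, and hence is a countable union of compact sets.

Countably many of the neighborhoods $W$ cover $S$. As every slice is nonempty, the corresponding sets $A$ cover $U$. By the Baire category theorem, one of them has nonempty interior $V$. The graph of $u\mapsto\gamma(u,0)$ over $V$ lies in $S$.
\end{proof}

\begin{proposition}\label{prop:generic}
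Let a Lie group $G$ act smoothly on a separated diffeological space $X$, and let $P,Q:U\to X$ be plots with $Q(u)\in G\cdot P(u)$ for all $u\in U$. Then every nonempty open subset of $U$ contains a nonempty open set $V$ on which $Q=g\cdot P$ for some smooth map $g:V\to G$.
\end{proposition}

\begin{proof}
For $x\in X$ and $f\in C^\infty(X)$, let $\delta_xf\in\g^*$ be the differential of $g\mapsto f(gx)$ at the identity. The stabilizer $G_x$ is the common zero set of the functions $g\mapsto f(gx)-f(x)$, and so is a closed subgroup. Its Lie algebra is the common kernel of the $\delta_xf$. Indeed, it is clearly contained in this kernel. Conversely, if $\xi$ lies in the kernel, then for all $f$ and $s$,
\[
\frac{\d}{\d t}\Big|_{t=s}f(e^{t\xi}x)=\big\langle\delta_x(f\circ e^{s\xi}),\xi\big\rangle=0,
\]
so that $e^{t\xi}x=x$ for all $t$ by separation. Thus the codimension $r(x)$ of $G_x$ is the dimension of the span of the $\delta_xf$.

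Each map $u\mapsto\delta_{Q(u)}f$ is smooth, so $r\circ Q$ is lower semicontinuous. It is also integer-valued and bounded. Replacing $U$ by the part of the given open set on which $r\circ Q$ is largest, we may assume that $r\circ Q$ is a constant $r$.

We apply Lemma \ref{lem:section} to
\[
S=\{(u,g)\in U\times G\mid gP(u)=Q(u)\}.
\]
This set is closed, being the common zero set of the smooth functions $f(gP(u))-f(Q(u))$. Each slice $S_u$ is a right coset of $G_{Q(u)}$, which gives condition i. Given $(u_0,g_0)\in S$, choose $f=(f_1,\ldots,f_r)$ so that the $\delta_{Q(u_0)}f_a$ are linearly independent, and put
\[
\Gamma(u,g)=f(gP(u))-f(Q(u)).
\]
Then $\Gamma$ vanishes on $S$, and $g\mapsto\Gamma(u_0,gg_0)=f(gQ(u_0))-f(Q(u_0))$ is a submersion at the identity. This is condition ii.
\end{proof}

\begin{theorem}[Descent for group actions]\label{thm:descent}
If a Lie group $G$ acts smoothly on a separated diffeological space $X$, then pullback by $\pi:X\to X/G$ is an isomorphism from $\Omega^*(X/G)$ onto the complex of basic forms on $X$.
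\end{theorem}

\begin{proof}
Pullbacks are basic because $\pi\circ(g\cdot P)=\pi\circ P$. Now let $\alpha$ be basic, and let $P,Q:U\to X$ be plots with $\pi\circ P=\pi\circ Q$. By Proposition \ref{prop:generic}, the ordinary forms $P^*\alpha$ and $Q^*\alpha$ agree on a dense subset of $U$. By continuity they agree on $U$, and Proposition \ref{prop:Souriau} applies.
\end{proof}

For $X$ a manifold, this removes the properness hypothesis of \cite{KW} and the local freeness hypothesis of \cite{Lin}.

We turn to foliations, with the definitions of \cite{Miyamoto}. A \emph{singular foliation} $\F$ of a manifold $M$ is a partition into connected, weakly embedded submanifolds $L_x\ni x$, such that every vector tangent to a leaf extends to a local vector field tangent to all leaves. A form $\alpha$ is \emph{$\F$-basic} if $\iota_X\alpha=0$ and $\Lie_X\alpha=0$ for all such vector fields $X$.

\begin{theorem}[Descent for singular foliations]\label{thm:foliation}
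For every singular foliation $\F$ of $M$, pullback is an isomorphism from $\Omega^*(M/\F)$ onto the complex of $\F$-basic forms.
\end{theorem}

\begin{proof}
Let $X$ be a compactly supported vector field tangent to the leaves. Its flow $\varphi:\R\times M\to M$ preserves each leaf, and
\begin{equation}\label{eq:flow}
\varphi^*\alpha=\varphi_t^*\alpha+\d t\wedge\varphi_t^*\iota_X\alpha,\hspace{1cm}\alpha\in\Omega^*(M).
\end{equation}
Hence $\varphi^*\alpha=\pr_M^*\alpha$ if and only if $\iota_X\alpha=0$ and $\Lie_X\alpha=0$. Since $\varphi$ and $\pr_M$ induce the same map to $M/\F$, every pullback from $M/\F$ is basic.

For the converse, choose compactly supported vector fields $X_1,X_2,\ldots$ that are tangent to the leaves and span $T_xL_x$ at every $x$. Countably many suffice: $r$ such fields that span at one point of the set $\{x\mid\dim L_x=r\}$ also span at all nearby points of this set. Denote their flows by $\varphi^1,\varphi^2,\ldots$. Let $Y$ be the disjoint union of one copy of $\R^n$ for each finite word $(i_1,\ldots,i_n)$, and define $a:Y\times M\to M$ on this copy by
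\[
a(y,x)=\varphi^{i_1}_{y_1}\circ\cdots\circ\varphi^{i_n}_{y_n}(x).
\]
If $\alpha$ is basic, then $a^*\alpha=\pr_M^*\alpha$ by \eqref{eq:flow} and induction on $n$.

The map $a(\,\cdot\,,x)$ takes values in $L_x$, and so has rank at most $\dim L_x$. It is onto $L_x$, since the orbits of the flows are open in the connected manifold $L_x$. Moreover, each $x'\in L_x$ has a preimage at which the rank equals $\dim L_x$. To obtain one, take any preimage and prefix its word with the indices of fields spanning $T_{x'}L_x$, each with time zero.

Let $P,Q:U\to M$ be plots with $Q(u)\in L_{P(u)}$ for all $u$. The function $\dim L_{P(u)}$ is lower semicontinuous and bounded, so each nonempty open subset of $U$ contains a nonempty open set $U'$ on which it is a constant $r$. The set $O\subset U'\times Y$ of those $(u,y)$ for which $a(\,\cdot\,,P(u))$ has rank $r$ at $y$ is open, because $r$ is the largest possible rank. Thus
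\[
S=\{(u,y)\in O\mid a(y,P(u))=Q(u)\}
\]
is locally closed. Its slices are nonempty by the previous paragraph, and are submanifolds of codimension $r$ by the constant rank theorem. Given $(u_0,y_0)\in S$, choose a smooth map $f:M\to\R^r$ whose differential is injective on $T_{Q(u_0)}L_{Q(u_0)}$. Then $\Gamma(u,y)=f(a(y,P(u)))-f(Q(u))$ satisfies condition ii.\ of Lemma \ref{lem:section}.

The lemma provides a smooth map $\gamma$ on a nonempty open set $V\subset U'$ with $Q=a\circ(\gamma,P)$ on $V$. There we have $Q^*\alpha=P^*\alpha$. This equality therefore holds on a dense subset of $U$, hence on $U$, and we conclude by Proposition \ref{prop:Souriau}.
\end{proof}

In the terminology of \cite{Miyamoto}, every singular foliation has property (P).


\section{Reduction}\label{sec:reduction}

Denote by $i:\mu^{-1}(\phi)\to M$ the inclusion and by $\pi:\mu^{-1}(\phi)\to M_\phi$ the projection.

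\begin{theorem}[Singular multisymplectic reduction]\label{thm:reduction}
Let $G$ be any Lie group, let $(M,\omega,G,\mu)$ be a $k$-plectic Hamiltonian $G$-space, and let $\phi\in\Omega^{k-1}(M,\g^*)$ be any closed form. Then the diffeological space $M_\phi=\mu^{-1}(\phi)/G_\phi$ carries a unique $(k+1)$-form $\omega_\phi$ with $\pi^*\omega_\phi=i^*\omega$, and this form is closed.
\end{theorem}

\begin{proof}
Let $P$ be a plot of $\mu^{-1}(\phi)$. The forms $\mu$ and $\phi$ agree at each point of the image of $P$, so $P^*\mu=P^*\phi$. Hence, as in the regular case,
\[
P^*\iota_\xi\omega=\d P^*\mu_\xi=\d P^*\phi_\xi=0,\hspace{1cm}\xi\in\g.
\]
By Lemma \ref{lem:basic}, the form $i^*\omega$ is basic for $G_\phi$. The level set is separated, so Theorem \ref{thm:descent} yields a unique $\omega_\phi$ with $\pi^*\omega_\phi=i^*\omega$. Finally, $\pi^*\d\omega_\phi=i^*\d\omega=0$ and $\pi^*$ is injective.
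\end{proof}

\begin{remark}
\begin{enumerate}
\item Suppose that $\mu^{-1}(\phi)$ is a submanifold and that $M_\phi$ has a manifold structure for which $\pi$ is a submersion. The local sections of $\pi$ show that the quotient diffeology is that of this manifold, so $\omega_\phi$ is an ordinary form. In particular, Theorem \ref{thm:reduction} contains \cite[Theorem 4.1]{Blacker}.
\item Theorem \ref{thm:descent} describes the whole de Rham complex of $M_\phi$: it is the complex of $G_\phi$-basic forms on the level set.
\item The nondegeneracy of $\omega$ plays no part in the proof.
\item The convention that $G$ is second countable cannot be dropped. If $\R^2$ with the discrete topology acts by translations on the symplectic plane, then $\mu=0$ and $M_0$ is a point, to which $\omega$ does not descend. This is a variant of an example in \cite{Lin}.
\end{enumerate}
\end{remark}

The same argument identifies all subquotients to which $\omega$ descends.

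\begin{proposition}\label{prop:criterion}
Let $H\subset G$ be a Lie subgroup, not necessarily closed, and let $i:N\to M$ be the inclusion of an $H$-invariant subset. Then $i^*\omega$ descends to $N/H$ if and only if $i^*\mu_\xi$ is closed for all $\xi\in\h$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:descent} and Lemma \ref{lem:basic}, descent is equivalent to the vanishing of $i^*\iota_\xi\omega=\d\,i^*\mu_\xi$ for all $\xi\in\h$.
\end{proof}

For instance, $G_\phi$ may be replaced in Theorem \ref{thm:reduction} by the possibly larger group of all elements of $G$ that preserve the set $\mu^{-1}(\phi)$.

\begin{corollary}\label{cor:BWZ}
Let $G$ be any Lie group.
\begin{enumerate}[i.]
\item For every symplectic Hamiltonian $G$-space and every $\lambda\in\g^*$, the space $\mu^{-1}(\lambda)/G_\lambda$ carries a reduced $2$-form.
\item If $\theta$ is an invariant form on a $G$-manifold $M$, and $N\subset M$ is the set of points at which $\iota_\xi\theta$ vanishes for all $\xi\in\g$, then $\theta|_N$ descends to $N/G$.
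\end{enumerate}
\end{corollary}

\begin{proof}
Part i.\ is the case $k=1$ of Theorem \ref{thm:reduction}. In part ii.\ the set $N$ is invariant, and $\theta|_N$ is basic by Lemma \ref{lem:basic}, so Theorem \ref{thm:descent} applies.
\end{proof}

Part i.\ solves the problem posed in \cite[Section 1]{BWZ}. Part ii., applied to an invariant contact form, shows that the reduced $1$-form of \cite[Section 3]{BWZ} also exists in every case.

\begin{example}
\begin{enumerate}[i.]
\item Let $G$ act on a manifold $E$ with $\dim E\geq k$. The lifted action on $\Lambda^kT^*E$ preserves the tautological $k$-form $\theta$, and $\mu_\xi=\iota_\xi\theta$ is a moment map for $\omega=-\d\theta$. The fiber of $\mu^{-1}(0)$ over a point whose orbit has dimension $r$ is a vector space of dimension $\binom{\dim E-r}{k}$, so the fibers may jump. Nevertheless, for every action, $\theta$ descends to a form $\theta_0$ on the reduced space and $\omega_0=-\d\theta_0$.

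\item Take $k=1$ and the adjoint action of $G=\mathrm{SL}_n(\R)$, $n\geq2$, on $E=\g$. The trace form identifies $\mu^{-1}(0)$ with the cone of commuting pairs in $\g\times\g$. The origin is fixed, so the action on this cone is neither proper nor locally free.

Nor is it strict, meaning that Proposition \ref{prop:generic} cannot be improved to hold near every point. Choose $x$ in the cone and $g_0\in G$ with $g_0x\neq x$. Let $P(t)=e^{-1/t^2}x$, with $P(0)=0$, and let $Q(t)$ equal $P(t)$ for $t\leq0$ and $g_0P(t)$ for $t\geq0$. Both are plots. If $Q=g\cdot P$, then $g(t)x=x$ for $t<0$ and $g(t)x=g_0x$ for $t>0$, so $g$ is discontinuous at $0$.

Thus none of the three sufficient conditions of \cite{BWZ} holds, while Theorem \ref{thm:reduction} provides a reduced $2$-form on the space of commuting pairs modulo conjugation.
\end{enumerate}
\end{example}

On a singular space it is convenient to express Hamilton's equation through the flow. By \eqref{eq:flow}, if $\d\alpha=\iota_X\omega$ and $X$ is complete with flow $\varphi$, then
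\begin{equation}\label{eq:Hamilton}
\varphi^*\omega=\omega+\d t\wedge\d\alpha\qquad\text{on }\R\times M,
\end{equation}
since $\Lie_X\omega=0$ and $\Lie_X\d\alpha=\d\iota_X\iota_X\omega=0$.

\begin{theorem}[Reduction of dynamics]
In the setting of Theorem \ref{thm:reduction}, let $\alpha\in\Omega^{k-1}(M)$ satisfy $\d\alpha=\iota_X\omega$ for a complete vector field $X$. Suppose that $\d\alpha$ is $G_\phi$-invariant and that the flow $\varphi$ of $X$ preserves $\mu^{-1}(\phi)$. Then $\varphi$ induces a smooth action $\bar\varphi:\R\times M_\phi\to M_\phi$, the form $i^*\d\alpha$ descends to a form $\overline{\d\alpha}$ on $M_\phi$, and
\[
\bar\varphi^*\omega_\phi=\omega_\phi+\d t\wedge\overline{\d\alpha}.
\]
\end{theorem}

\begin{proof}
By the nondegeneracy of $\omega$, the field $X$ is $G_\phi$-invariant. Hence $\varphi$ induces an action $\bar\varphi$, which is smooth because plots of $M_\phi$ lift locally. Let $P$ and $Q$ be plots of the level set with $\pi\circ P=\pi\circ Q$. The plots $\varphi\circ(\id\times P)$ and $\varphi\circ(\id\times Q)$ also have the same projection, so by Theorem \ref{thm:reduction} they pull $\omega$ back to the same form. Comparing $\d t$-components in \eqref{eq:Hamilton} gives $P^*\d\alpha=Q^*\d\alpha$, and so $i^*\d\alpha$ descends. The final identity follows from \eqref{eq:Hamilton} by evaluating both sides on local lifts of plots.
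\end{proof}


\section{Structure of the reduced space}\label{sec:structure}

A symplectic quotient by a free circle action is a symplectic manifold. For $k\geq2$ the situation is entirely different.

\begin{theorem}[Realization]\label{thm:realization}
Let $k\geq2$, let $\beta$ be a closed $(k+1)$-form on a manifold $B$, and let $C\subset B$ be a closed set. There is a $k$-plectic Hamiltonian $S^1$-space with free action, and an invariant closed level $\phi$, such that $(M_\phi,\omega_\phi)$ is isomorphic to $(C,\beta|_C)$.
\end{theorem}

\begin{proof}
We first embed $(B,\beta)$ in a $k$-plectic manifold by the standard twisted multicotangent construction. Let $X=\Lambda^kT^*(B\times\R^k)$, with tautological form $\theta$ and projection $\rho:X\to B$, and put $\omega_X=-\d\theta+\rho^*\beta$. Locally $\d\theta=\sum_I\d p_I\wedge\d q^I$, where $I$ runs over the increasing multi-indices of length $k$. If $\iota_v\omega_X=0$, then the terms containing some $\d p_I$ show that every $\d q^i(v)$ vanishes, and the remaining terms then show that every $\d p_I(v)$ vanishes. Thus $\omega_X$ is $k$-plectic.

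The zero section over $B\times\{0\}$ embeds $B$ in $X$ as a closed submanifold, on which $\omega_X$ restricts to $\beta$. In particular $C$ is closed in $X$, and we may choose a smooth function $h\geq0$ on $X$ with zero set $C$.

Let $M=X\times S^1\times\R^k$, with coordinates $\vartheta$ and $y_1,\ldots,y_k$ on the last two factors. Let $S^1$ act by rotating its own factor, and identify $\g$ with $\R$ by means of the element $\xi$ with $\underline\xi=\partial_\vartheta$. Put
\[
\omega=\omega_X+\d\vartheta\wedge\d y_1\wedge\cdots\wedge\d y_k,\qquad
\mu=y_1\,\d y_2\wedge\cdots\wedge\d y_k.
\]
The form $\omega$ is a sum of $k$-plectic forms on the two factors of a product, and so is $k$-plectic. The form $\mu$ is invariant and satisfies $\d\mu=\iota_\xi\omega$. Define an invariant closed level by
\[
\phi=\d f\wedge\d y_3\wedge\cdots\wedge\d y_k,\qquad
f=y_1(h+y_2^2+\cdots+y_k^2)+\tfrac13y_1^3,
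\]
where $\phi=\d f$ if $k=2$.

The coefficient of $\d y_1\wedge\d y_3\wedge\cdots\wedge\d y_k$ is $0$ in $\mu$, and is $h+y_1^2+\cdots+y_k^2$ in $\phi$. Hence the level set is contained in $C\times S^1\times\{0\}$. Both $\mu$ and $\d f$ vanish at each point of this set, so
\[
\mu^{-1}(\phi)=C\times S^1\times\{0\}.
\]
The projection of this set to $C$ has a smooth section, and therefore identifies $M_\phi$ with $C$ as a diffeological space. It pulls $\beta|_C$ back to $i^*\omega$, so that $\omega_\phi=\beta|_C$.
\end{proof}

Taking $C$ to be a Cantor set shows that $M_\phi$ need not admit a locally finite stratification by manifolds. Taking $C=B$ shows that, even under the hypotheses of \cite{Blacker}, a reduced form satisfies no condition beyond being closed.

When the level set is smooth, one can try to remove the degeneracy by passing to a further quotient. The usual construction requires $i^*\omega$ to have constant rank. Theorem \ref{thm:foliation} makes this unnecessary.

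\begin{proposition}
Suppose that $Z=\mu^{-1}(\phi)$ is an embedded submanifold. The vector fields on $Z$ that annihilate $i^*\omega$ span the tangent spaces of a singular foliation $\K$, and $i^*\omega$ descends to a unique closed form on $Z/\K$. Every orbit in $Z$ of the identity component of $G_\phi$ lies in a leaf. On the dense open set where the rank of $i^*\omega$ is locally constant, the descended form is nondegenerate on local transversals to $\K$.
\end{proposition}

\begin{proof}
We use the theorem of Stefan and Sussmann \cite{Stefan,Sussmann}: if the distribution spanned by a family of vector fields is invariant under their local flows, then it is the tangent distribution of a singular foliation. In our case the local flows preserve the closed form $i^*\omega$, so they carry annihilating fields to local annihilating fields, which can be cut off to global ones. This gives $\K$.

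The form $i^*\omega$ is $\K$-basic, and so descends by Theorem \ref{thm:foliation}. Uniqueness and closedness follow from the injectivity of pullback. The fundamental fields of $G_\phi$ annihilate $i^*\omega$ by the proof of Theorem \ref{thm:reduction}. Finally, where the rank is locally constant, $\ker i^*\omega$ is locally a subbundle and so equals the tangent distribution of $\K$. The restriction of $i^*\omega$ to any complement of its kernel is nondegenerate.
\end{proof}


\section{Variation of the reduced space}\label{sec:variation}

Let $(\phi_t)_{t\in I}$ be a smooth family of levels parametrized by an open interval, write $\dot\phi_t=\partial_t\phi_t$, and let $H\subset G$ be a closed subgroup contained in every $G_{\phi_t}$. Let $q:N\to B$ be a principal $H$-bundle of manifolds, and let $j:I\times N\to M$ be a smooth map such that each $j_t=j(t,\cdot\,)$ is equivariant and takes values in $\mu^{-1}(\phi_t)$.

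Each $j_t$ induces a smooth map $B\to M_{\phi_t}$. The pullback of $\omega_{\phi_t}$ by this map is the ordinary closed form $\omega_t\in\Omega^{k+1}(B)$ with $q^*\omega_t=j_t^*\omega$. In the classical situation the $j_t$ are diffeomorphisms onto the level sets and $\omega_t$ is the reduced form itself. We do not assume this.

Choose a connection $A\in\Omega^1(N,\h)$, normalized as in \cite{Blacker} by $A(\underline\xi)=-\xi$. Write $\beta^\hor$ for the horizontal part of a form $\beta$, and $F=(\d A)^\hor$ for the curvature. Fix a basis $(\xi_a)$ of $\h$, and let $A^a$, $F^a$, and $\iota_a$ denote the corresponding components and contractions. For an equivariant form $\gamma\in\Omega^\ell(N,\h^*)$ with components $\gamma_a=\gamma_{\xi_a}$, define $\kappa(\gamma)\in\Omega^{\ell+2}(B)$ by
\[
q^*\kappa(\gamma)=\sum_aF^a\wedge\gamma_a^\hor.
\]
The right-hand side is invariant and horizontal, so this makes sense. The map $\kappa$ is the \emph{Cartan map} in polynomial degree one \cite[Chapter 5]{GS}. We apply it to $\g^*$-valued forms by first restricting their values to $\h$.

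The following identity is standard.

\begin{lemma}\label{lem:horizontal}
If $\beta\in\Omega^*(N)$ is invariant, then $\d(\beta^\hor)=(\d\beta)^\hor+\sum_aF^a\wedge(\iota_a\beta)^\hor$.
\end{lemma}

\begin{proof}
We have $\beta=\beta^\hor-\sum_aA^a\wedge(\iota_a\beta)^\hor+\beta'$, where each term of $\beta'$ contains at least two of the factors $A^a$. Apply $\d$ and take horizontal parts. The form $\beta'$ contributes nothing, and $\d(\beta^\hor)$ is already horizontal because $\beta^\hor$ is basic.
\end{proof}

\begin{theorem}[Variation of the reduced form]\label{thm:variation}
With $(\phi_t)$, $H$, and $j$ as above, we have $\iota_\xi\,j_t^*(\dot\phi_t)_\xi=0$ for all $\xi\in\h$, the form $\kappa(j_t^*\dot\phi_t)$ is closed, and
\[
\partial_t[\omega_t]=\big[\kappa(j_t^*\dot\phi_t)\big]\in H^{k+1}(B,\R).
\]
\end{theorem}

\begin{proof}
We begin as in \cite[Section 2]{DH}. Write
\[
j^*\omega=j_t^*\omega+\d t\wedge\beta_t
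\]
with $\beta_t\in\Omega^k(N)$ invariant. Since $j^*\omega$ is closed, $q^*\partial_t\omega_t=\d\beta_t$.

The contractions of $\beta_t$ are determined by the level condition alone. Regard the family $(\phi_t)$ as a form $\Phi$ on $I\times M$ with no $\d t$-component. Then $\d\Phi=\d t\wedge\dot\phi_t$, as each $\phi_t$ is closed. The forms $\Phi$ and $\pr_M^*\mu$ agree at every point in the image of $J:(t,n)\mapsto(t,j_t(n))$, so that $j^*\mu=J^*\Phi$. Hence
\[
\iota_\xi\,j^*\omega=\d\,j^*\mu_\xi=J^*\d\Phi_\xi=\d t\wedge j_t^*(\dot\phi_t)_\xi,\hspace{1cm}\xi\in\h.
\]
Comparing $\d t$-components gives
\begin{equation}\label{eq:contraction}
\iota_\xi\beta_t=-j_t^*(\dot\phi_t)_\xi.
\end{equation}
The first assertion follows by contracting once more with $\underline\xi$. Since $\d\beta_t=q^*\partial_t\omega_t$ is horizontal, Lemma \ref{lem:horizontal} and \eqref{eq:contraction} yield
\[
q^*\partial_t\omega_t=\d(\beta_t^\hor)+q^*\kappa(j_t^*\dot\phi_t).
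\]
The form $\beta_t^\hor$ descends to $B$, so $\kappa(j_t^*\dot\phi_t)$ differs from the closed form $\partial_t\omega_t$ by an exact form.
\end{proof}

\begin{corollary}\label{cor:torus}
Let $G=H=T$ be a torus, and let $\phi_t=\phi+t\lambda\eta$, where $\lambda\in\tor^*$ is nonzero and where $\phi$ and $\eta\in\Omega^{k-1}(M)$ are closed and invariant. Then $j_t^*\eta$ descends to a closed form $\eta_t$ on $B$, and
\[
\partial_t[\omega_t]=\langle c,\lambda\rangle\wedge[\eta_t],
\]
where $c=[F]\in H^2(B,\tor)$ is the Chern class of $N\to B$.
\end{corollary}

\begin{proof}
The first assertion of Theorem \ref{thm:variation} reads $\langle\lambda,\xi\rangle\,\iota_\xi\,j_t^*\eta=0$. Thus $\iota_\xi\,j_t^*\eta=0$ for all $\xi\notin\ker\lambda$, and by linearity for all $\xi$. So $j_t^*\eta$ is basic, and $\kappa(j_t^*\dot\phi_t)=\langle F,\lambda\rangle\wedge\eta_t$.
\end{proof}

A trivialization of the family of level sets provides such a map $j$. Corollary \ref{cor:torus} therefore gives the conclusion of \cite[Theorem 5.6]{Blacker} without a conjugate distribution.

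We now ask when the variation is affine, as it is in the symplectic case.

\begin{corollary}\label{cor:affine}
Let $\phi_t=\phi+t\psi$. If $k\leq2$, or if $\iota_\xi\psi_\xi=0$ on $M$ for all $\xi\in\h$, then $[\omega_t]$ is an affine function of $t$.
\end{corollary}

\begin{proof}
Let $\gamma$ be the closed equivariant $\h^*$-valued form on $I\times N$ obtained from $j^*\psi$. We claim that $\iota_\xi\gamma_\xi=0$ for all $\xi\in\h$. This is clear under the second hypothesis, and for $k=1$. For $k=2$, the form $\iota_\xi\gamma_\xi$ is a function, and it vanishes on each $\{t\}\times N$ by Theorem \ref{thm:variation}. It follows that $\iota_b\gamma_a$ is antisymmetric in $a$ and $b$.

Pull the connection back to $I\times N\to I\times B$, and apply Lemma \ref{lem:horizontal} to the invariant form $\beta=\sum_aF^a\wedge\gamma_a$. We have $(\d\beta)^\hor=0$, by the Bianchi identity $(\d F)^\hor=0$ and the closedness of $\gamma$. Therefore
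\[
\d(\beta^\hor)=\sum_{a,b}F^b\wedge F^a\wedge(\iota_b\gamma_a)^\hor=0.
\]
Thus $\kappa(\gamma)$ is closed on $I\times B$, and its restrictions $\kappa(j_t^*\psi)$ to the slices $\{t\}\times B$ are cohomologous. By Theorem \ref{thm:variation}, $\partial_t[\omega_t]$ is constant.
\end{proof}

The bound on $k$ is sharp. Polynomial variation occurs for powers of a symplectic form \cite[Section 5]{Blacker}. The next example shows that there is no polynomial law in general.

\begin{example}
Let $N=S^5\to B=\C P^2$ be the Hopf bundle with its standard connection $A$, so that $F=\d A$ is a symplectic form on $B$. Identify $\g$ with $\R$, so that $A(\underline\xi)=-1$ for $\xi=1$. Let $a:I\to\R$ be any smooth function with nowhere vanishing derivative. On $M=I\times N$, with coordinate $s$ on $I$, put
\begin{align*}
\omega&=\d\big(a(s)\,A\wedge F\big)=a'\,\d s\wedge A\wedge F+aF^2,\\
\eta&=\d\big(a'(s)\,A\big)=a''\,\d s\wedge A+a'F.
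\end{align*}
If $v=x\,\partial_s+y\,\underline\xi+w$ with $w$ a horizontal vector on $N$, then
\[
\iota_v\omega=a'(xA+y\,\d s)\wedge F+a'\,\d s\wedge A\wedge\iota_wF+2a\,\iota_wF\wedge F.
\]
Separating the terms according to their factors of $\d s$ and $A$, we see that this vanishes only for $v=0$. Thus $\omega$ is $3$-plectic. Moreover $\iota_\xi\omega=a'\,\d s\wedge F=\d(s\eta)$, so $\mu=s\eta$ is a moment map. As $\eta$ vanishes nowhere, $\mu^{-1}(t\eta)=\{t\}\times N$, and
\[
[\omega_{t\eta}]=a(t)\,[F]^2\in H^4(\C P^2,\R)\cong\R.
\]
In agreement with Corollary \ref{cor:torus}, the derivative is $[F]\wedge[a'(t)F]$. Taking $a(t)=e^t$ gives a variation that is not polynomial. For $k>3$, take the product of $M$ with a $(k-3)$-torus, and wedge $\omega$, $\mu$, and $\eta$ with its volume form.
\end{example}


\section{Outlook}\label{sec:outlook}

Three questions are left open here.

\begin{enumerate}
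\item \textbf{Reduced observables.} The reduced $L_\infty$-algebra of \cite{BMR} and the space $(M_\phi,\omega_\phi)$ are now both defined at every level. When $M_\phi$ is a smooth reduced space, the former embeds in the algebra of observables of the latter \cite[Theorem 2.38]{BMR}. A singular version of this comparison would require a suitable notion of Hamiltonian vector field on $M_\phi$.

\item \textbf{Cohomology.} Theorem \ref{thm:descent} identifies the de Rham complex of $M_\phi$, but does not compute its cohomology. By Theorem \ref{thm:realization}, any comparison with singular cohomology has to contend with arbitrary closed sets. It is natural to consider first the case of real analytic $\mu$ and $\phi$.

\item \textbf{Gauge groups.} Theorem \ref{thm:descent} allows the space $X$ to be infinite-dimensional, but its proof depends on the finite dimension of $G$. We do not know for which infinite-dimensional groups the reduced form always exists.
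\end{enumerate}


\end{document}
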